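\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}{Fact}
\newcommand{\stitle}[1]{\vspace{1ex}\noindent\textbf{#1}}
\newcommand{\downlink}[1]{\hyperlink{#1}{$\downarrow$}}
\newcommand{\eop}{\hfill$\blacksquare$\par}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vh}{\mathbf{h}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vp}{\hat{\mathbf{p}}}
\newcommand{\vpsi}{\boldsymbol{\psi}}
\newcommand{\E}{\mathbb{E}}
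\newcommand{\Var}{\operatorname{Var}}
\newcommand{\diffuse}{\textsf{Diffuse}}
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\renewcommand{\algorithmicensure}{\textbf{Output:}}

\title{A Simple Algorithm for Effective Resistance Computation on Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Effective Resistance (ER) is a basic measure of how well two vertices of a graph are connected. Yang, Li, Liao and Wang (COLT'25) proved that on an expander, the ER between $s$ and $t$ can be approximated to relative error $\epsilon$ in $\tilde O(\sqrt d/\epsilon)$ time, where $d=\min\{d_s,d_t\}$. Their proof and its later refinements are bidirectional: a push procedure leaves residuals, random walks correct for them, and a threshold balances the two costs. We give a simpler proof that uses one process. Tokens start at $s$ or $t$, each vertex shares its tokens evenly, and the leftover tokens move at random. The variance created in one round is at most twice the energy of a potential, and that energy is at most the ER value itself. Summing over the rounds proves the theorem. The same argument lowers the dependence on the condition number in their bound from $\kappa^3$ to $\kappa^{3/2}$, and it recovers their index with $\tilde O(\sqrt{nm}/\epsilon)$ processing time.
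\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\G=(\V,\mathcal E)$ be a connected, undirected, unweighted graph\footnote{Edge weights between $\tilde\Omega(1)$ and $\tilde O(1)$ are treated at the end of Appendix~\ref{app:single}. The tilde hides factors polylogarithmic in $n$, $1/\epsilon$ and the condition number.} with $n$ vertices, $m$ edges and Laplacian $\bL$. If every edge is a unit resistor, the voltage needed to drive a unit current from $s$ to $t$ is the Effective Resistance (ER) $r_\G(s,t)=(\ve_s-\ve_t)^\top\bL^\dagger(\ve_s-\ve_t)$. ER values serve, for example, as sampling probabilities in graph sparsification \citep{SS08}, and many papers study how quickly they can be estimated \citep{AKP19,PLYG21,LS23,DKS23,YLLW25}. The accuracy requirement is the following.

\begin{definition}
For $\epsilon\in(0,1)$, a number $\hat r$ is an $\epsilon$-approximation of $r_\G(s,t)$ if $|\hat r-r_\G(s,t)|\le\epsilon\, r_\G(s,t)$.
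\end{definition}

An online-computation algorithm answers for one pair without preprocessing, whereas an index-based algorithm first builds a data structure for all pairs. Our algorithms of both kinds use two constant-time queries of the adjacency model:
\begin{itemize}
\item a degree query returns the degree $d_u$ of a vertex $u$;
\item a neighbor query returns the $i$-th neighbor of $u$.
\end{itemize}

\stitle{Online-computation algorithms.} On expanders, independent random walks lead to an $\tilde O(1/\epsilon^2)$ running time \citep{AKP19,PLYG21}. The main theorem of \citet{YLLW25} makes the dependence on $1/\epsilon$ linear. The purpose of this paper is to prove that theorem more simply.

\begin{theorem}[\citealp{YLLW25}; \downlink{pf:main}]\label{thm:main}
There is an algorithm that, for any undirected, unweighted expander $\G$, any $s,t\in\V$ and any $\epsilon\in(0,1)$, returns an $\epsilon$-approximation of $r_\G(s,t)$ with high probability in $\tilde O(\sqrt d/\epsilon)$ time, where $d=\min\{d_s,d_t\}$.
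\end{theorem}

Our proof applies to every connected graph and gives $\tilde O(\kappa^{3/2}\sqrt d/\epsilon)$ time, where $\kappa$ bounds the condition number of the normalized Laplacian. Table~\ref{tab:single} compares it with the original proof and with the streamlined bidirectional proof of \citet{KWY25}, which is the simplest earlier one that we know.

\begin{table}[t]
\centering
\caption{Three proofs of Theorem~\ref{thm:main}}\label{tab:single}
\vspace{1ex}
\begin{tabular}{ccc}
\toprule
Methods & Runtime on general graphs & Procedure\\
\midrule
\citet{YLLW25} & $\tilde O(\kappa^{3}\sqrt d/\epsilon)$ & push, then random walks\\
\citet{KWY25} & $\tilde O(\kappa^{5/2}\sqrt d/\epsilon)$ & push, then random walks\\
This paper & $\tilde O(\kappa^{3/2}\sqrt d/\epsilon)$ & token diffusion\\
\bottomrule
\end{tabular}
\end{table}

\stitle{Index-based algorithms.} \citet{YLLW25} also build an index, by a separate algorithm with three stages. In our approach it is enough to run the single-pair routine from every vertex and discard the small entries.

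\begin{theorem}[\citealp{YLLW25}; \downlink{pf:index}]\label{thm:index}
For any undirected, unweighted expander and any $\epsilon\in(0,1)$, an index of size $\tilde O(n/\epsilon)$ can be built in $\tilde O(\sqrt{nm}/\epsilon)$ time so that, with high probability, it returns an $\epsilon$-approximation of $r_\G(s,t)$ in $O(1)$ time for every pair $s,t$.
\end{theorem}

That paper contains two further results, which we do not revisit: an $\Omega(1/\epsilon)$ query lower bound, and an alternative processing time of $\tilde O(m+n/\epsilon^{1.5})$ based on first sparsifying the graph.

\subsection{Technique overview}

The standard estimator starts $N$ lazy random walks from each of $s$ and $t$, runs them for $T=\tilde O(\kappa)$ steps, and counts their visits to $s$ and $t$. We keep this estimator and change only how the walkers, which we call tokens, move. A vertex $v$ has $2d_v$ equally likely lazy moves. It gives the same number of tokens to each move, and only the fewer than $2d_v$ tokens left over choose at random.

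The mean is unchanged. However many tokens there are, an edge now carries at most one random token in each direction per round, in expectation. Hence one round gives a linear statistic $\vf$ of the token counts a variance of at most $2\vf^\top\bL\vf$. The statistics that matter for ER are truncations of the electrical potential, whose energy $\vf^\top\bL\vf$ is at most $r=r_\G(s,t)$. The estimator therefore has variance at most $4Tr/N^2$. As $r\ge1/(2d)$, it suffices to take $N=O(\sqrt{Td}/\epsilon)$.

The bidirectional proofs maintain a residual vector for each step and prove an invariant of the push operation. They then bound the cost of pushing, reverse the walks to estimate the residual term, bound the variance of that estimate, and optimize the threshold. Here a one-round variance bound and a telescoping sum replace these steps, and the cost is just the number of tokens times the number of rounds.

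\subsection{Related Work}

\stitle{Local algorithms for ER.} The bidirectional method comes from PageRank estimation \citep{LBG16}. \citet{CWW25} applied it to ER with additive error $\eta$ and obtained an $\eta^{-2/3}$ dependence, which is stronger than Theorem~\ref{thm:main} for some parameters. \citet{KWY25} derive both bounds in a framework for diagonally dominant systems. More recently, \citet{CWY26} obtained faster bidirectional algorithms through a reduction to PageRank and an accelerated push routine built on SDD solvers. Our aim is a simple proof, and we do not claim to improve on their running times.

\stitle{Lower bounds for ER computation.} When the degrees are unrestricted, relative error $\epsilon$ requires $\Omega(1/\epsilon^2)$ queries, even with a constant spectral gap \citep[Corollary A.3]{CWY26}.

\stitle{Load balancing and rotor walks.} The token process is borrowed from load balancing. It is the randomized diffusion of \citet{BCFFS15}, except that we make it lazy and let the leftover tokens move independently. The same rounding rule is called residual resampling in particle filtering \citep{LC98}. Writing the deviation of such a process as a sum of propagated rounding errors goes back to \citet{RSW98}. \citet{SS12} and \citet{Shi18} control this sum by squared differences across edges. The analysis of \citet{Shi18}, which uses a martingale and the Dirichlet form, is the closest to ours. For the lazy walk it bounds the load deviation in terms of the maximum degree. Routing tokens evenly to compute hitting probabilities and conductances also appears in work on rotor walks \citep{HP10,Pro10}. What we add is to run the diffusion as a local algorithm with few tokens and to measure its error against the $s,t$-potential. This is what gives relative error and the smaller of the two endpoint degrees. No result of these papers is assumed below.

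\section{Preliminaries}\label{sec:prelim}

\stitle{Graph notations.} We write $\mathcal N(v)$ for the neighborhood of $v$ and $\ve_v$ for its indicator vector. With $\mathbf A$ the adjacency matrix and $\bD$ the degree matrix, the Laplacian is $\bL=\bD-\mathbf A$ and the lazy walk matrix is $\bW=\frac12(\mathbf I+\mathbf A\bD^{-1})=\mathbf I-\frac12\bL\bD^{-1}$. The \emph{energy} of $\vf\in\mathbb R^\V$ is
\[
\vf^\top\bL\vf=\sum_{\{v,w\}\in\mathcal E}(\vf(v)-\vf(w))^2 .
\]

\stitle{Spectral notations.} The normalized Laplacian $\mathcal L=\bD^{-1/2}\bL\bD^{-1/2}$ has eigenvalues $0=\lambda_1<\lambda_2\le\dots\le\lambda_n\le2$. Applying $\bD^{-1/2}$ to an orthonormal eigenbasis gives vectors $\vpsi_1,\dots,\vpsi_n$ with $\bL\vpsi_i=\lambda_i\bD\vpsi_i$. They are orthonormal for the inner product $\mathbf x^\top\bD\mathbf y$, and $\vpsi_1$ is constant. As in earlier work, the number of steps is set from a given upper bound $\kappa$ on the condition number $\lambda_n/\lambda_2$. Since $\mathcal L$ has trace $n$, we have $\lambda_n\ge1$ and so $\lambda_2\ge1/\kappa$.

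\begin{definition}[Expander]
The conductance $\phi_\G$ is the minimum of $|\mathcal E(S,\V\setminus S)|/\sum_{v\in S}d_v$ over nonempty sets $S$ with $\sum_{v\in S}d_v\le m$. The graph is an expander if $\phi_\G=\tilde\Omega(1)$.
\end{definition}

Cheeger's inequality, $\lambda_2\ge\phi_\G^2/2$, lets us take $\kappa=\tilde O(1)$ on expanders. We also use the usual consequence of Hoeffding's inequality for medians.

\begin{fact}\label{fact:median}
Let $K$ be odd. If each of $K$ independent estimates lies in an interval $I$ with probability at least $3/4$, then their median lies in $I$ with probability at least $1-e^{-K/8}$.
\end{fact}

\section{Basic representation}\label{sec:basic}

The case $s=t$ is trivial, so fix $s\ne t$ and put $\vb=\ve_s-\ve_t$ and $r=r_\G(s,t)$. Like \citet{AKP19}, \citet{PLYG21} and \citet{YLLW25}, we truncate the random walk series for the electrical potential. The truncations appear only in the analysis and are never computed.

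\begin{definition}\label{def:h}
For $k\ge0$ let $\vh_k=\frac12\sum_{j=0}^{k-1}(\bW^\top)^j\bD^{-1}\vb$. Equivalently, $\vh_0=\mathbf 0$ and
\begin{equation}\label{eq:rec}
\vh_{k+1}-\bW^\top\vh_k=\tfrac12\bD^{-1}\vb .
\end{equation}
\end{definition}

One expansion in the eigenbasis gives all that we need. Parts (i) and (ii) below are standard, and the earlier proofs use bounds of the same kind.

\begin{lemma}[\downlink{pf:potential}]\label{lem:potential}
For every $k\ge0$:
\[
\text{(i) } r\ge\frac12\Big(\frac1{d_s}+\frac1{d_t}\Big);\qquad
\text{(ii) } |r-\vb^\top\vh_k|\le e^{-k/(2\kappa)}\,r;\qquad
\text{(iii) } \vh_k^\top\bL\vh_k\le r .
\]
\end{lemma}

\section{Online ER Computation Algorithm}\label{sec:online}

We obtain Theorem~\ref{thm:main} from the following explicit statement.

\begin{theorem}[\downlink{pf:specific}]\label{thm:specific}
Let $\G$ be connected, let $\epsilon,\delta\in(0,1)$, and let $T=\lceil2\kappa\ln(2/\epsilon)\rceil$. Algorithm~\ref{alg:single} returns an $\epsilon$-approximation of $r_\G(s,t)$ with probability at least $1-\delta$. It makes $O(T^{3/2}\sqrt d\,\epsilon^{-1}\log(2/\delta))$ queries, and its running time exceeds this bound by at most a logarithmic factor.
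\end{theorem}

Give each vertex $v$ a set of $2d_v$ \emph{ports}. One port leads to each neighbor, and the other $d_v$ lead back to $v$. A lazy random walk leaves through a uniformly random port. The routine \diffuse{} (Algorithm~\ref{alg:diffuse}) deals out the tokens at $v$ equally among the ports and uses randomness only for the remainder. Algorithm~\ref{alg:single} runs it from $s$ and from $t$ and reads off four visit counts.

\begin{algorithm}[ht]
\caption{Single-pair ER estimation}\label{alg:single}
\begin{algorithmic}[1]
\REQUIRE $\G,s,t,\kappa,\epsilon,\delta$
\STATE $d\leftarrow\min\{d_s,d_t\}$;\quad $T\leftarrow\lceil2\kappa\ln(2/\epsilon)\rceil$;\quad $N\leftarrow\lceil12\sqrt{Td}/\epsilon\rceil$
\STATE For $u\in\{s,t\}$, independently: $\vp_u\leftarrow\diffuse(u,N,T)$ and $Z_u\leftarrow\vp_u(s)/d_s-\vp_u(t)/d_t$
\ENSURE the median of $Z_s-Z_t$ over $K$ independent runs of Line 2, where $K$ is the least odd integer with $K\ge8\ln(1/\delta)$
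\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{Token diffusion (\diffuse)}\label{alg:diffuse}
\begin{algorithmic}[1]
\REQUIRE a vertex $u$ and positive integers $N,T$
\STATE Place $N$ tokens on $u$, and let $\vx_0\leftarrow N\ve_u$
\FOR{$l=1,\dots,T-1$}
\FOR{all $v$ with $\vx_{l-1}(v)>0$, simultaneously}
\STATE Write $\vx_{l-1}(v)=2d_vq+c$ with integers $q\ge0$ and $0\le c<2d_v$
\STATE If $q>0$, send $q$ tokens through each port of $v$
\STATE Send each of the $c$ leftover tokens through an independent, uniformly random port of $v$
\ENDFOR
\STATE $\vx_l\leftarrow$ the vector of token counts after these moves
\ENDFOR
\ENSURE the sparse vector $\vp_u=\frac1{2N}\sum_{l=0}^{T-1}\vx_l$
\end{algorithmic}
\end{algorithm}

The analysis consists of two lemmas. The first concerns a single round. Its point is that the variance bound does not depend on the number of tokens or on where they are.

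\begin{lemma}[\downlink{pf:round}]\label{lem:round}
Fix $\vf\in\mathbb R^\V$. Conditioned on $\vx_0,\dots,\vx_{l-1}$, the variable $\vf^\top\vx_l$ has mean $\vf^\top\bW\vx_{l-1}$ and variance at most $2\vf^\top\bL\vf$.
\end{lemma}

The second adds up the rounds.

\begin{lemma}[\downlink{pf:sum}]\label{lem:sum}
Let $\vp_u=\diffuse(u,N,T)$ and $Z_u=\vb^\top\bD^{-1}\vp_u$. Then $\E[Z_u]=\vh_T(u)$ and $\Var[Z_u]\le2Tr/N^2$.
\end{lemma}

\section{Index-based Algorithm for ER Computation}\label{sec:index}

The routine \diffuse{} does not depend on the pair $(s,t)$, so the runs from a vertex $u$ can serve all pairs that contain $u$. Algorithm~\ref{alg:index} does this for every $u$. Following \citet{LS23} and \citet{YLLW25}, it saves space by dropping small entries. A query $(s,t)$ with $s\ne t$ is answered by $g_s(t)+g_t(s)$.

\begin{algorithm}[ht]
\caption{Index construction}\label{alg:index}
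\begin{algorithmic}[1]
\REQUIRE $\G,\kappa,\epsilon$ and an odd integer $K=\Theta(\log n)$
\STATE $T\leftarrow\lceil2\kappa\ln(2/\epsilon)\rceil$
\FOR{$u\in\V$}
\STATE Run $\diffuse(u,N_u,T)$ independently $K$ times, with $N_u=\lceil12\sqrt{Td_u}/\epsilon\rceil$
\STATE In each output, set the entries that are at most $\epsilon$ to zero; call the results $\mathbf q_1,\dots,\mathbf q_K$
\STATE Let $g_u(v)$ be the median over $j$ of $\mathbf q_j(u)/d_u-\mathbf q_j(v)/d_v$
\STATE Store $g_u$ on the union of the supports of the $\mathbf q_j$, and store the one value it takes elsewhere
\ENDFOR
\ENSURE the tables $g_u$ for $u\in\V$
\end{algorithmic}
\end{algorithm}

\section{Conclusion}

The $\tilde O(\sqrt d/\epsilon)$ bound for ER on expanders can be proved without a push phase. The ordinary visit-count estimator attains it once the walkers at each vertex are shared evenly, because the noise of a round is then controlled by an energy that the ER value bounds. The same routine yields the $\tilde O(\sqrt{nm}/\epsilon)$ index. Our analysis pays for fresh rounding noise in each of the $T$ rounds. We leave open whether correlating the rounds can reduce the factor $\kappa^{3/2}$ with an equally short proof.

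\appendix

\section{Guideline of the Appendix}

Appendix~\ref{app:single} contains the entire proof of Theorem~\ref{thm:main}. Appendix~\ref{app:index} deduces Theorem~\ref{thm:index} from the same lemmas.

\section{Theoretical analysis of Algorithm~\ref{alg:single}}\label{app:single}

\stitle{Proof of Lemma~\ref{lem:potential}.}\hypertarget{pf:potential}{}
Expand $\bD^{-1}\vb=\sum_i\alpha_i\vpsi_i$, where $\alpha_i=\vb^\top\vpsi_i$. Since $\vpsi_1$ is constant, $\alpha_1=0$, and all sums below run over $i\ge2$. The vector $\vh=\sum_i(\alpha_i/\lambda_i)\vpsi_i$ solves $\bL\vh=\vb$, so it differs from $\bL^\dagger\vb$ by a constant vector. Hence
\[
r=\vb^\top\vh=\sum_i\frac{\alpha_i^2}{\lambda_i}\ \ge\ \frac12\sum_i\alpha_i^2=\frac12\vb^\top\bD^{-1}\vb ,
\]
which is (i). As $\bW^\top\vpsi_i=(1-\lambda_i/2)\vpsi_i$, the geometric series in Definition~\ref{def:h} sums to $\vh_k=\sum_i\theta_i(\alpha_i/\lambda_i)\vpsi_i$, where $\theta_i=1-(1-\lambda_i/2)^k$. Thus
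\[
\vb^\top\vh_k=\sum_i\theta_i\frac{\alpha_i^2}{\lambda_i},\qquad
\vh_k^\top\bL\vh_k=\sum_i\theta_i^2\frac{\alpha_i^2}{\lambda_i}.
\]
From $1/\kappa\le\lambda_i\le2$ we get $0\le1-e^{-k/(2\kappa)}\le\theta_i\le1$, and (ii) and (iii) follow.\eop

\stitle{Proof of Lemma~\ref{lem:round}.}\hypertarget{pf:round}{}
Each port of $v$ carries $q+c/(2d_v)=\vx_{l-1}(v)/(2d_v)$ tokens in expectation, so $\vx_l$ has mean $\bW\vx_{l-1}$. The variable $\vf^\top\vx_l$ is the sum, over all tokens, of the value of $\vf$ at the token's destination. Only the leftover tokens are random, and they are independent. A leftover token at $v$, with destination $Y$, contributes
\[
\Var[\vf(Y)]\le\E\big[(\vf(Y)-\vf(v))^2\big]=\frac1{2d_v}\sum_{w\in\mathcal N(v)}(\vf(w)-\vf(v))^2 .
\]
There are fewer than $2d_v$ leftover tokens at $v$. The total variance is therefore at most
$\sum_v\sum_{w\in\mathcal N(v)}(\vf(w)-\vf(v))^2=2\vf^\top\bL\vf$.\eop

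\stitle{Proof of Lemma~\ref{lem:sum}.}\hypertarget{pf:sum}{}
By definition, $NZ_u=\sum_{l=0}^{T-1}(\frac12\bD^{-1}\vb)^\top\vx_l$. Substitute Eq.~\eqref{eq:rec} and regroup, using $\vh_0=\mathbf 0$ and $\vx_0=N\ve_u$:
\[
NZ_u=\sum_{l=0}^{T-1}\big(\vh_{T-l}-\bW^\top\vh_{T-l-1}\big)^\top\vx_l
=N\vh_T(u)+\sum_{l=1}^{T-1}\vh_{T-l}^\top(\vx_l-\bW\vx_{l-1}).
\]
Condition on $\vx_0,\dots,\vx_{l-1}$. By Lemma~\ref{lem:round} and Lemma~\ref{lem:potential}(iii), the $l$-th term of the last sum has mean zero and variance at most $2\vh_{T-l}^\top\bL\vh_{T-l}\le2r$. The conditioning fixes all earlier terms, so the terms are uncorrelated. Their sum thus has mean zero and variance at most $2Tr$. Dividing by $N$ gives the lemma.\eop

\stitle{Proof of Theorem~\ref{thm:specific}.}\hypertarget{pf:specific}{}
By Lemma~\ref{lem:sum}, $Z_s-Z_t$ has mean $\vh_T(s)-\vh_T(t)=\vb^\top\vh_T$. This is within $\epsilon r/2$ of $r$ by Lemma~\ref{lem:potential}(ii). The variables $Z_s$ and $Z_t$ are independent, and $1/d\le2r$ by Lemma~\ref{lem:potential}(i), so
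\[
\Var[Z_s-Z_t]\le\frac{4Tr}{N^2}\le\frac{\epsilon^2r}{36\,d}\le\frac{\epsilon^2r^2}{18}.
\]
By Chebyshev's inequality, $Z_s-Z_t$ is within $\epsilon r/2$ of its mean, and hence within $\epsilon r$ of $r$, with probability at least $7/9$. By Fact~\ref{fact:median}, the median fails with probability at most $\delta$.

To implement \diffuse, keep a list of the $N$ token positions and sort it in each round to obtain the counts. Moving a token takes $O(1)$ queries and time. The ports of a vertex are scanned only when each of them receives a token. One call therefore makes $O(NT)$ queries and takes $O(NT\log(NT))$ time, including the sorting that forms $\vp_u$. There are $2K=O(\log(2/\delta))$ calls, and $NT=O(T^{3/2}\sqrt d/\epsilon)$.\eop

\stitle{Proof of Theorem~\ref{thm:main}.}\hypertarget{pf:main}{}
Apply Theorem~\ref{thm:specific} with $\delta=n^{-C}$ for any constant $C>0$. The running time is $\tilde O(\kappa^{3/2}\sqrt d/\epsilon)$, and $\kappa=\tilde O(1)$ on an expander.\eop

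\stitle{Remark (weighted graphs).} Suppose that the edge weights $w_e$, after scaling, lie in $[\omega,1]$ with $\omega=\tilde\Omega(1)$. Let $\bL$ be the weighted Laplacian, let $d_v$ and $\bD$ still count neighbors, and put $\bW=\mathbf I-\frac12\bL\bD^{-1}$. The weighted degree of $v$ lies between $\omega d_v$ and $d_v$. So the nonzero eigenvalues of $\bD^{-1}\bL$ lie in $[\omega/\kappa,2]$, and Lemma~\ref{lem:potential} holds with $\kappa/\omega$ in place of $\kappa$.

Modify \diffuse{} as follows. A leftover token that draws the port of an edge $e$ crosses it with probability $w_e$. Of the $q$ tokens dealt to that port, the number that cross is $qw_e$, rounded up or down independently and without bias. Tokens that do not cross stay where they are. The mean of a round is still $\bW\vx_{l-1}$. The leftover tokens contribute variance at most $2\vf^\top\bL\vf$ as before, and the rounding at the port from $v$ to $v'$ adds at most $\frac14(\vf(v)-\vf(v'))^2$. Thus Lemmas~\ref{lem:round} and~\ref{lem:sum} hold with $2+1/(2\omega)$ in place of $2$, and $T$ and $N$ grow only by $\tilde O(1)$ factors.

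\section{Theoretical analysis of Algorithm~\ref{alg:index}}\label{app:index}

\stitle{Proof of Theorem~\ref{thm:index}.}\hypertarget{pf:index}{}
Fix $s\ne t$, and consider one run from $u\in\{s,t\}$. Lemma~\ref{lem:sum} and Lemma~\ref{lem:potential}(i) give
\[
\Var[Z_u]\le\frac{2Tr}{N_u^2}\le\frac{\epsilon^2r}{72\,d_u}\le\frac{\epsilon^2r^2}{36},
\]
so $|Z_u-\vh_T(u)|\le\epsilon r/2$ with probability at least $8/9$. Dropping the small entries changes $Z_u$ by at most $\epsilon(1/d_s+1/d_t)\le2\epsilon r$. Now $g_s(t)$ is the median of the modified values of $Z_s$, and $g_t(s)$ is the median of the modified values of $-Z_t$. By Fact~\ref{fact:median}, except with probability $2e^{-K/8}$,
\[
|g_s(t)-\vh_T(s)|\le\tfrac52\epsilon r
\qquad\text{and}\qquad
|g_t(s)+\vh_T(t)|\le\tfrac52\epsilon r .
\]
Together with Lemma~\ref{lem:potential}(ii), these bounds give $|g_s(t)+g_t(s)-r|\le6\epsilon r$. Take $K$ to be a large enough multiple of $\log n$, apply a union bound over all pairs, and run the algorithm with $\epsilon/6$ in place of $\epsilon$.

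By the Cauchy--Schwarz inequality, $\sum_u\sqrt{d_u}\le\sqrt{2nm}$. The processing time is therefore $\tilde O(KT\sum_uN_u)=\tilde O(\kappa^{3/2}\sqrt{nm}/\epsilon)$. The entries of each output of \diffuse{} are nonnegative and sum to $T/2$, so at most $T/(2\epsilon)$ of them survive. The index thus holds $O(nKT/\epsilon)=\tilde O(\kappa n/\epsilon)$ rational numbers of $\tilde O(1)$ bits each. We store each $g_u$ in a static hash table, which has linear size, expected linear construction time and constant worst-case lookup time \citep{FKS84}. Restarting slow constructions makes the time bound hold with high probability, at the cost of a logarithmic factor. A query takes two lookups and one addition. Setting $\kappa=\tilde O(1)$ completes the proof.\eop

\end{document}
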